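# Short Proofs for Individual-Based Stability in Hedonic Diversity Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a hedonic diversity game (HDG), red and blue agents form coalitions and judge them by their mix of colors. Boehmer and Elkind (2020) proved that deciding whether an HDG has a Nash stable outcome is NP-complete, whereas an individually stable outcome always exists and can be found in polynomial time. We give simpler proofs of both theorems at full strength. For individual stability, one observation replaces the case analysis: a deviation would extend a maximal matching. For Nash stability, one reduction, with one preference pattern per color, covers strict and dichotomous preferences together.

## 1 Introduction

The engineers and designers of a company are forming teams for a hackathon. Some want to work among their own profession, some want an even mix, and some would enjoy being the only specialist on their team. Can the teams be chosen so that nobody moves? The answer depends on whether a team may turn a newcomer away.

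The *hedonic diversity games* of Bredereck, Elkind, and Igarashi (2019) model such situations. If agents move freely, the relevant notion is *Nash stability*. If they need the consent of the team they join, it is *individual stability*. The two main theorems of Boehmer and Elkind (2020) separate these notions. Deciding whether a Nash stable outcome exists is NP-complete, even for strict or dichotomous preferences. An individually stable outcome can be computed efficiently for arbitrary preferences.

**Our Contribution.** We reprove both theorems. The only outside result we use is the NP-completeness of Exact Cover by 3-Sets.

Section 3 treats Nash stability. The original reduction uses an enumeration of the integers not divisible by three, a coprimality argument, and two families of red agents. It is then revisited once for strict and once for dichotomous preferences. We encode the $j$-th set as "$j+\frac13$ red agents per blue agent", which reduces the arithmetic to reading off fractional parts. One family of red agents and one correctness proof suffice.

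Section 4 treats individual stability. The original proof shows that one color, without loss of generality red, runs out of agents willing to join a balanced coalition. It then examines three groups of agents, the last of them color by color. We keep the construction but view its first phase as a maximal matching. The proof then has no cases and treats the two colors alike. It also applies unchanged to a wider class of games, in which neither color need run out.

**Related Work.** Bredereck et al. (2019) obtained individually stable outcomes for single-peaked HDGs by adapting an algorithm of Bogomolnaia and Jackson (2002). One stage of their procedure pairs up leftover agents. The idea of forming a single balanced coalition and letting it grow is due to Boehmer and Elkind. So is the plan of our reduction: elements become blue agents, sets become ratios, and red agents pursue all-blue coalitions. A stock of red agents for each possible number of blue partners already appears in the hardness proof for the core by Bredereck et al. That a maximal matching meets every edge is folklore.

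Darmann (2023) strengthened the dichotomous hardness result from four approved ratios per agent to two. We prove the original bound of four and make no comparison with the proof of his refinement. Brandt, Bullinger, and Wilczynski (2023) showed that unrestricted sequences of individual deviations with consent can cycle in HDGs. Ganian et al. (2023) studied the parameterized complexity of both stability notions for any number of colors.

## 2 Preliminaries

Let $[m]=\{1,\dots,m\}$. An HDG has a set $N$ of $n$ agents, partitioned into *red* agents $R$ and *blue* agents $B$. A *coalition* is a nonempty subset of $N$. Its *ratio* is the number of red agents per blue agent,
$$q(C)=\frac{|C\cap R|}{|C\cap B|}\in[0,\infty].$$
The input gives each agent $i$ a weak order $\succeq_i$ on the $O(n^2)$ possible ratios, and she compares coalitions containing her by their ratios. This is equivalent to the usual definition by the fraction of red agents, since that fraction and $q$ determine each other. Preferences are *strict* if no two ratios are tied. They are *dichotomous* if each agent has just two levels, *approved* and *disapproved*.

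A coalition is *homogeneous* if its members have the same color, and *mixed* otherwise. Being in a homogeneous coalition is exactly as good as being alone. A *mixed pair* consists of one red and one blue agent. A coalition $C$ is *individually rational (IR)* if $C\succeq_i\{i\}$ for all $i\in C$.

An *outcome* is a partition $\pi$ of $N$, and $\pi_i$ denotes the part containing $i$. Agent $i$ has an *NS-deviation* to $D\in\pi\cup\{\varnothing\}$ if $D\cup\{i\}\succ_i\pi_i$. This is an *IS-deviation* if the members of $D$ also consent, that is, $D\cup\{i\}\succeq_j D$ for all $j\in D$. An outcome is *Nash stable* if it has no NS-deviation, and *individually stable* if it has no IS-deviation.

In Exact Cover by 3-Sets (X3C), we are given three-element sets $A_1,\dots,A_k\subseteq[m]$ and ask whether some of them partition $[m]$. This problem is NP-complete even if every element lies in at most three sets (Garey and Johnson 1979, problem SP2).

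## 3 Nash Stability

**Theorem 3.1** (Boehmer and Elkind). *Deciding whether an HDG has a Nash stable outcome is NP-complete. This remains true for strict preferences, and for dichotomous preferences with at most four approved ratios per agent.*

*Proof.* An outcome has $O(n^2)$ possible moves to check, so the problem is in NP. For hardness, take an X3C instance in which every element lies in at most three sets.

**Construction:** Call $c_j=j+\frac13$ the *code* of $A_j$. For each $x\in[m]$, create one blue agent $b_x$ and $k+1$ red agents of *type* $x$. Give them any weak orders of the form
$$
\begin{aligned}
b_x:&\qquad \{c_j: x\in A_j\}\ \succeq\ 0\ \succ\ \text{all other ratios},\\
\text{red, type }x:&\qquad \tfrac1x\ \succ\ \{c_1,\dots,c_k\}\ \succeq\ \infty\ \succeq\ \text{all other ratios}.
\end{aligned}
$$
For strict preferences, make every comparison strict and order each set arbitrarily. For dichotomous preferences, let each agent approve exactly the ratios to the left of her sign $\succ$. There are at most four of these.

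**Correctness:** $(\Rightarrow)$ Suppose there is an exact cover. For each $A_j$ in it, form a coalition $P_j$ from the three agents $b_x$ with $x\in A_j$ and $3j+1$ of the $3k+3$ red agents whose types lie in $A_j$. Leave the other red agents alone. As $q(P_j)=c_j$, all coalitions are IR. A move can produce only the following ratios.

| Mover | to $\varnothing$ | to a red singleton | to $P_j$ |
|---|---|---|---|
| blue | $0$ | $1$ | $(3j+1)/4$ |
| red | $\infty$ | $\infty$ | $j+\frac23$ |

No entry is a code, since codes have fractional part $\frac13$. No entry in the red row has the form $\frac1x$, since all exceed $1$. So no move is better than being alone, and the outcome is Nash stable.

$(\Leftarrow)$ In a Nash stable outcome all coalitions are IR. By the blue agents' preferences, every mixed coalition $C$ therefore has some ratio $c_j$, and $x\in A_j$ for all $b_x\in C$. Since $(j+\frac13)|C\cap B|=|C\cap R|$ is an integer, $|C\cap B|$ is a positive multiple of three. Hence $C\cap B=\{b_x:x\in A_j\}$.

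In particular, every red agent is in a coalition of ratio greater than $1$. If there were an all-blue coalition, say of size $x\in[m]$, a red agent of type $x$ would join it to obtain her favorite ratio $\frac1x$. So the mixed coalitions contain all blue agents, and their sets $A_j$ form an exact cover. ∎

In the dichotomous game it matters that red agents disapprove of being alone. The arXiv version of the original proof lets every agent approve all ratios that are individually rational for her. Read literally, this makes the partition into singletons Nash stable. The slip is repaired by letting the pursuing red agents approve only their favorite ratio, as ours do.

## 4 Individual Stability

For $C\subseteq N$, let $\pi(C)$ be the outcome in which the members of $C$ are together and everyone else is alone. The following is Boehmer and Elkind's algorithm, with its first phase written as a greedy matching.

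> **Algorithm 1.** Start with $C=\varnothing$.
>
> 1. While $N\setminus C$ contains an IR mixed pair, add both of its members to $C$ and call them *matched*.
> 2. While some agent outside $C$ has an IS-deviation to $C$ in $\pi(C)$, add her to $C$.
>
> Return $\pi(C)$.

**Theorem 4.1** (Boehmer and Elkind). *Every HDG has an individually stable outcome, and one can be computed in polynomial time.*

*Proof.* Each iteration of Algorithm 1 takes polynomial time and enlarges $C$, so the algorithm runs in polynomial time. Its output $\pi$ has the following property.

> $(*)$ Every agent weakly prefers her coalition to being alone, and every matched agent weakly prefers it to being in a mixed pair.

This holds after Step 1, because a union of disjoint mixed pairs has the same ratio as a mixed pair. Step 2 makes nobody worse off: the mover gains, the members of $C$ consent, and nobody is left behind.

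Suppose that $i$ has an IS-deviation from $\pi$. She does not join $C$, since Step 2 has ended, and by $(*)$ her new coalition is not homogeneous. So she forms a mixed pair with some $j\notin C$. This pair is IR, because $j$ consents and $\{i,j\}\succ_i\pi_i\succeq_i\{i\}$. But $i$ is unmatched by $(*)$, and $j$ is unmatched as $j\notin C$. Hence Step 1 could not have stopped, a contradiction. ∎

**Example 4.2.** Let $R=\{r,r'\}$ and $B=\{b,b'\}$, with preference lists beginning
$$r:\ 2\succ1\succ\infty,\qquad r':\ 1\succ2\succ\infty,\qquad b:\ 2\succ1\succ0,\qquad b':\ 0\succ1.$$
Suppose Step 1 matches $r$ with $b$. Then $r'$ joins them in Step 2, and the output is $\{\{r,r',b\},\{b'\}\}$. Agent $r'$ would rather pair up with $b'$, who refuses. Had $b'$ been willing, the two would have been matched in Step 1.

The proof never uses that agents of the same color are interchangeable as partners. To illustrate this, define an *HDG with acquaintances* by giving each agent $i$ an arbitrary set $F_i\subseteq N\setminus\{i\}$. She considers a coalition of size at least two with no member of $F_i$ strictly worse than being alone. She ranks all other coalitions by their ratios. The IR mixed pairs can now form any bipartite graph, so Step 1 may leave agents of both colors who want a balanced coalition.

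**Proposition 4.3.** *Algorithm 1 returns an individually stable outcome for every HDG with acquaintances.*

*Proof.* A homogeneous coalition is still no better than being alone. Property $(*)$ still holds after Step 1, since each matched agent is in a coalition of ratio $1$ that contains an acquaintance, namely her partner. The proof of Theorem 4.1 uses nothing else about the preferences. ∎

## 5 Conclusions

Individual stability in HDGs follows from the maximality of a matching, and the hardness of Nash stability follows from ratios that force blue agents into triples. We have not revisited the further results of Boehmer and Elkind on a small color class or on more than two classes. With three colors, a union of two-colored pairs need not look like a pair to its members, so $(*)$ can fail. Indeed, they give a three-color game with no individually stable outcome. It would be interesting to know which natural restrictions on such games restore $(*)$.

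## References

Boehmer, N., and Elkind, E. 2020. Individual-based stability in hedonic diversity games. In *Proceedings of the 34th AAAI Conference on Artificial Intelligence*. Full version: arXiv:1911.08669.

Bogomolnaia, A., and Jackson, M. O. 2002. The stability of hedonic coalition structures. *Games and Economic Behavior* 38(2):201–230.

Brandt, F.; Bullinger, M.; and Wilczynski, A. 2023. Reaching individually stable coalition structures. *ACM Transactions on Economics and Computation* 11(1–2). arXiv:2211.09571.

Bredereck, R.; Elkind, E.; and Igarashi, A. 2019. Hedonic diversity games. In *Proceedings of the 18th International Conference on Autonomous Agents and Multiagent Systems*, 565–573. arXiv:1903.00303.

Darmann, A. 2023. Stability and welfare in (dichotomous) hedonic diversity games. *Theory of Computing Systems* 67.

Ganian, R.; Hamm, T.; Knop, D.; Schierreich, Š.; and Suchý, O. 2023. Hedonic diversity games: A complexity picture with more than two colors. *Artificial Intelligence* 325:104017.

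Garey, M. R., and Johnson, D. S. 1979. *Computers and Intractability: A Guide to the Theory of NP-Completeness*. W. H. Freeman.
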